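\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\midb{\binom{n}{\lfloor n/2\rfloor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\title{On counting chains and containments in $P$-free families: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Gerbner, Methuku, Nagy, Patk\'os and Vizer on $P$-free families $\cF\subseteq 2^{[n]}$. Both proofs yield more than the original statements.

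The first theorem bounds the number of $k$-chains in $\cF$ in terms of the height $l$ of $P$. One partition of the maximal chains replaces the original induction, and for $l\le k$ it lowers the polynomial factor in the bound from $n^{2k-1/2}$ to $n^{l-1}$.

The second theorem gives the asymptotics of the maximum number of containments in a $\{\wedge_k,\vee_l\}$-free family with no chain of length 4. We prove it by a double count with two cases. The assumption on chains is not used, so the conjecture of those authors follows for all $k$ and $l$.
\end{abstract}

\section{Introduction}

By Sperner's theorem \cite{S}, an antichain of subsets of $[n]=\{1,\dots,n\}$ has at most $\midb$ members. Erd\H os \cite{E} found the corresponding bound for families with no chain of a given length, and Katona and Tarj\'an \cite{KT} began the study of other forbidden posets. We consider the variant, due to Gerbner, Keszegh and Patk\'os \cite{GKP}, in which the copies of a second poset are counted.

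\begin{defn}
A \textit{copy} of a poset $P$ in $\cF\subseteq 2^{[n]}$ is the image of an injection $\phi:P\to\cF$ such that $\phi(x)\subseteq\phi(y)$ for all $x\le_P y$. We write $c(P,\cF)$ for the number of copies. For a set $\cP$ of posets, $\cF$ is \textit{$\cP$-free} if it has no copy of any member of $\cP$, and
\[
La(n,\cP,Q):=\max\{c(Q,\cF):\cF\subseteq 2^{[n]}\text{ is $\cP$-free}\}.
\]
Braces are omitted when $\cP$ consists of one poset.
\end{defn}

Let $P_k$ be the chain with $k$ elements. The \textit{height} of $P$ is the number of elements in its longest chain. Throughout, the posets are fixed and $n$ is large. Let $M_j(n)$ be the largest multinomial coefficient $n!/(g_1!\cdots g_j!)$ with $g_1+\dots+g_j=n$. It is attained when the $g_i$ are as equal as possible. Katona \cite{K} (for $k=2$) and Gerbner and Patk\'os \cite{GP} proved that
\begin{equation}\label{eq:gp}
La(n,P_{k+1},P_k)=M_{k+1}(n).
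\end{equation}
We recover this below, and we set $La(n,P_1,P_0)=M_1(n)=1$.

The first main result of Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite[Theorem 1.7]{GMNPV} is the following theorem, with $O(n^{2k-1/2})$ in place of the factor $\binom{l|P|}{k}n^{l-1}$.

\begin{theorem}\label{chains}
Let $k\ge1$ and let $P$ be a poset of height $l$.

\smallskip
\textbf{(i)} If $l>k$, then
\[
La(n,P_{k+1},P_k)\le La(n,P,P_k)\le La(n,P_{|P|},P_k)\le\binom{|P|-1}{k}La(n,P_{k+1},P_k).
\]
In particular, $La(n,P,P_k)=\Theta(M_{k+1}(n))$.

\smallskip
\textbf{(ii)} If $l\le k$, then
\[
La(n,P,P_k)\le\binom{l|P|}{k}n^{l-1}La(n,P_l,P_{l-1}).
\]
Moreover, some poset $Q$ of height $l$ satisfies $La(n,Q,P_k)=\Theta(La(n,P_l,P_{l-1}))$.
\end{theorem}

As $M_j(n)$ equals $j^n$ up to a polynomial factor, the bound in (ii) is exponentially smaller than $M_{k+1}(n)$. For $l=2$ it was obtained, up to the constant, by Balogh, Martin, Nagy and Patk\'os \cite{BMNP} (see also \cite{NP}). They mark one ``critical pair'' of consecutive sets on a maximal chain. Our proof extends their idea by marking up to $l-1$ such pairs greedily. It needs neither the induction on $k$ nor the three types of chains in \cite{GMNPV}.

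Let $\wedge_r$ consist of $r$ incomparable elements and one element above them all, and let $\vee_r$ be its dual. Thus $\wedge_1=P_2$. The second main result of \cite{GMNPV} (Theorem 1.11 there) is the following formula for $\{\wedge_k,\vee_l,P_4\}$-free families.

\begin{theorem}\label{forks}
For all positive integers $k,l,s$ with $s\le k-1$, both $La(n,\{\wedge_k,\vee_l,P_4\},\wedge_s)$ and $La(n,\{\wedge_k,\vee_l\},\wedge_s)$ are equal to
\[
\left(\binom{k-1}{s}\frac{l-1}{k+l-2}+o(1)\right)\midb.
\]
\end{theorem}

The statement without $P_4$ is Conjecture 1.9 of \cite{GMNPV}. It was verified there when $s=k-1$, when $k,l\le5$, and when $\min\{k,l\}\le3$. We know of no earlier proof of the general case.

The construction for the lower bound is that of \cite{GMNPV}. From the same paper we take the weight function, the plan of enlarging $\cF$ by sets of the form $D\cup(U\setminus F)$, and the use of reciprocal degrees in a double count. The new step is Claim \ref{key}. It replaces the degree estimates and the polynomial inequality that are needed there to apply an averaged form of Hall's theorem. No result of \cite{GMNPV} is assumed.

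\begin{notation}
We write $[A,B]=\{X:A\subseteq X\subseteq B\}$. Given $\cF$ and any set $X\subseteq[n]$, let $d^+(X)$ and $d^-(X)$ be the numbers of proper subsets and proper supersets of $X$ in $\cF$, respectively. In Sections \ref{construction} and \ref{upper} we put $a=k-1$ and $b=l-1$. Theorem \ref{forks} is trivial for $l=1$, so we assume $a,b\ge1$. A family $\cF$ is $\{\wedge_k,\vee_l\}$-free exactly when $d^+\le a$ and $d^-\le b$ on $\cF$, and
\begin{equation}\label{eq:count}
c(\wedge_s,\cF)=\sum_{F\in\cF}\binom{d^+(F)}{s}.
\end{equation}
\end{notation}

\noindent\textbf{Structure of the paper.} Section \ref{general} contains the proof of Theorem \ref{chains}. The lower and upper bounds of Theorem \ref{forks} are proved in Sections \ref{construction} and \ref{upper}. The three sections are independent.

\section{General bounds}\label{general}

Following Lubell \cite{L}, we count the $n!$ maximal chains of $2^{[n]}$.

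\begin{proof}[Proof of Theorem \ref{chains} (i)]
A $P_{k+1}$-free family is $P$-free, and a $P$-free family is $P_{|P|}$-free. This gives the first two inequalities.

A $k$-chain splits $[n]$ into $k+1$ parts, of sizes $g_1,\dots,g_{k+1}$ say, and it lies on $g_1!\cdots g_{k+1}!\ge n!/M_{k+1}(n)$ maximal chains. A maximal chain carries at most $\binom{m-1}{k}$ of the $k$-chains of a $P_m$-free family. Hence
\[
La(n,P_m,P_k)\le\binom{m-1}{k}M_{k+1}(n).
\]
The union of $k$ suitable layers has $M_{k+1}(n)$ chains of length $k$, so the case $m=k+1$ gives \eqref{eq:gp}. The case $m=|P|$ then gives the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chains} (ii)]
Let $\cF$ be $P$-free. Call an interval \textit{rich} if it contains more than $|P|$ members of $\cF$. We cut a maximal chain $\cC$ as follows. Start with $B_0=\emptyset$. As long as $[B_{i-1},[n]]$ is rich, let $B_i$ be the first set of $\cC$ for which $[B_{i-1},B_i]$ is rich, and let $A_i$ be its predecessor on $\cC$. A one-set interval is not rich, so $B_{i-1}\subseteq A_i$. If the process ends with $B_t$, put $A_{t+1}=[n]$. Call $(A_1,B_1,\dots,A_t,B_t)$ the \textit{signature} of $\cC$.

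We have $t\le l-1$. Indeed, each of the disjoint families $[B_{i-1},B_i]\setminus\{B_{i-1}\}$ contains at least $|P|$ members of $\cF$, and each lies entirely below the next. If there were $l$ of them, we could embed $P$ by sending its elements of height $i$ into the $i$th one.

The intervals $[B_{i-1},A_i]$, $1\le i\le t+1$, cover $\cC$ and are not rich. So the signature determines a collection of at most $l|P|$ members of $\cF$ that includes $\cF\cap\cC$. Every $k$-chain extends to a maximal chain. Therefore $c(P_k,\cF)$ is at most $\binom{l|P|}{k}$ times the number of signatures.

Any maximal chain through $A_1,B_1,\dots,A_t,B_t$ is cut at the same places as $\cC$, because $[B_{i-1},B_i]$ is rich and no subinterval of $[B_{i-1},A_i]$ is. Put $g_i=|B_i\setminus B_{i-1}|$ for $i\le t$ and $g_{t+1}=n-|B_t|$. The number of maximal chains with this signature is then
\[
(g_1-1)!\cdots(g_t-1)!\,g_{t+1}!\ \ge\ \frac{g_1!\cdots g_{t+1}!}{n^t}\ \ge\ \frac{n!}{n^{l-1}M_l(n)}.
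\]
Hence there are at most $n^{l-1}M_l(n)$ signatures, which proves the upper bound.

It remains to find $Q$. For $l=1$ take an antichain of size $k+1$, for which $La(n,Q,P_k)=1$. For $l\ge2$ put $r=k-l+1$, and let $Q$ consist of an $(l-1)$-chain and $r+1$ incomparable elements above it. A family is $Q$-free exactly when the top set of each of its $(l-1)$-chains has at most $r$ proper supersets in the family. A $k$-chain in such a family is determined by its lowest $l-1$ sets, so by (i),
\[
La(n,Q,P_k)\le La(n,Q,P_{l-1})=O(M_l(n)).
\]
For the lower bound we use the family from \cite{GMNPV}. Take $l-1$ layers of $2^{[n-r]}$ with $M_l(n-r)$ chains of length $l-1$. For each $G$ in the top layer, add the sets $G\cup\{n-r+1,\dots,n-r+j\}$, $1\le j\le r$. Every $(l-1)$-chain ends in the top layer or in an added set, and these sets have at most $r$ proper supersets in the family. So the family is $Q$-free. It has at least $M_l(n-r)$ chains of length $k$, and $M_l(n-r)\ge l^{-r}M_l(n)$ by Pascal's rule for multinomial coefficients.
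\end{proof}

\section{Proof of the lower bound in Theorem \ref{forks}: Construction}\label{construction}

We verify the construction of \cite{GMNPV}. Fix $\lfloor n/(a+b-1)\rfloor$ disjoint \textit{blocks} of size $a+b-1$ in $[n]$, and order them. A block is \textit{active} for $X$ if it meets $X$ in $a-1$ or $a$ elements. Let $\cF^-$ consist of the $\lfloor n/2\rfloor$-sets that meet their first active block in $a-1$ elements. Let $\cF^+$ consist of the $(\lfloor n/2\rfloor+1)$-sets that meet their first active block in $a$ elements. The family $\cF=\cF^-\cup\cF^+$ lies in two layers, so it is $P_4$-free.

Suppose that $X\in\cF^-$ and $Y=X\cup\{x\}\in\cF^+$. Let $A$ be the first block that is active for $X$ or $Y$. If $x\notin A$, then $A$ is the first active block of both and $|X\cap A|=|Y\cap A|$, which is impossible. So $x\in A$. Whichever of the two sets $A$ is active for, it follows that $|X\cap A|=a-1$ and $|Y\cap A|=a$. Thus $A$ is the first active block of both.

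Conversely, deleting an element of the first active block from a member of $\cF^+$ gives a member of $\cF^-$. Hence $d^+=a$ on $\cF^+$ and $d^-\le b$ on $\cF^-$. So $\cF$ is $\{\wedge_k,\vee_l\}$-free and $c(\wedge_s,\cF)=\binom as|\cF^+|$.

A uniformly random subset of a block has size $a$ with probability $u=\binom{a+b-1}{a}2^{1-a-b}$, and size $a-1$ or $a$ with probability $v=\binom{a+b}{a}2^{1-a-b}$. For fixed $t$, the traces of a random $(\lfloor n/2\rfloor+1)$-set on the first $t$ blocks are asymptotically independent and uniform. Therefore
\[
\liminf_{n\to\infty}\ |\cF^+|\Big/\midb\ \ge\ \sum_{j=0}^{t-1}(1-v)^ju.
\]
As $t\to\infty$, the right side tends to $u/v=b/(a+b)$, as required. \qed

\section{The method and proof of the upper bound in Theorem \ref{forks}}\label{upper}

Let $\cF$ be $\{\wedge_k,\vee_l\}$-free, and define
\[
\cG:=\{D\cup(U\setminus F):D,F,U\in\cF,\ D\subseteq F\subseteq U\}.
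\]
Taking $D=F=U$ shows that $\cF\subseteq\cG$. Every $H\in\cG$ lies between two members of $\cF$, so $d^+(H)\le a$ and $d^-(H)\le b$, where the degrees still count members of $\cF$. We bound the number of containments in $\cF$ by a multiple of $|\cG|$, and then we bound $|\cG|$.

\begin{lemma}\label{main}
$\displaystyle c(P_2,\cF)\le\frac{ab}{a+b}|\cG|$.
\end{lemma}

\begin{proof}
Give $H\in\cG$ the weight $w(H)=b\,d^+(H)+a\,d^-(H)$ if $H\in\cF$, and $w(H)=0$ otherwise. The total weight is $(a+b)c(P_2,\cF)$, so we must show that it is at most $ab|\cG|$. Define the \textit{excess} and the \textit{slack} of $H$ by
\[
e(H)=\max\{w(H)-ab,0\},\qquad \sigma(H)=\max\{ab-w(H),0\}.
\]
Our aim is to prove $\sum e\le\sum\sigma$.

The \textit{reflections} of $F\in\cF$ are the sets $H=D\cup(U\setminus F)$ with $D,U\in\cF$ and $D\subsetneq F\subsetneq U$. Let $\cN(F)$ be the family they form. Since $H\cap F=D$ and $H\cup F=U$, there are exactly $d^+(F)d^-(F)$ of them. Also $D\subsetneq H\subsetneq U$ and $F=D\cup(U\setminus H)$, so a given $H$ is a reflection of at most $d^+(H)d^-(H)$ members of $\cF$. Summing the following claim over all $F$ with $e(F)>0$ therefore gives $\sum e\le\sum\sigma$.

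\begin{claim}\label{key}
If $e(F)>0$, then $\displaystyle\sum_{H\in\cN(F)}\frac{\sigma(H)}{d^+(H)d^-(H)}\ge e(F)$.
\end{claim}

Put $\alpha=a-d^+(F)$ and $\beta=b-d^-(F)$. Expanding gives
\begin{equation}\label{eq:excess}
e(F)=|\cN(F)|-\alpha\beta=ab-b\alpha-a\beta.
\end{equation}
In particular $\cN(F)\ne\emptyset$, so $F$ is neither minimal nor maximal in $\cF$, and $\alpha,\beta\ge1$. As $F$ has $d^+(F)+1$ subsets in $\cF$, we have the following.
\begin{quote}
$(*)$ If $F\subsetneq U\in\cF$, then at most $\alpha-1$ members of $\cF$ are proper subsets of $U$ without being subsets of $F$.
\end{quote}
Taking complements of all sets preserves reflections and interchanges $a$ with $b$ and $\alpha$ with $\beta$. So $(*)$ and the arguments below have dual versions.

\medskip
\textsc{Case I:} $F$ lies in at most $\beta$ maximal members of $\cF$, or contains at most $\alpha$ minimal members of $\cF$.

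\smallskip
By duality we may assume the former. Each reflection of $F$ is a proper subset of one of these maximal members and is not a subset of $F$. By $(*)$, at most $\alpha\beta$ reflections belong to $\cF$. By \eqref{eq:excess}, at least $e(F)$ reflections lie outside $\cF$. Each of them has $\sigma(H)=ab\ge d^+(H)d^-(H)$ and so contributes at least $1$ to the sum.

\medskip
\textsc{Case II:} $F$ lies in more than $\beta$ maximal members and contains more than $\alpha$ minimal members of $\cF$.

\smallskip
Consider the reflections $H=D\cup(U\setminus F)$ with $D$ minimal and $U$ maximal in $\cF$. There are more than $\alpha\beta$ of them. The only member of $\cF$ contained in $H\cap F=D$ is $D$ itself, so $(*)$ gives $d^+(H)\le\alpha$. Dually, $d^-(H)\le\beta$. Whether or not $H$ belongs to $\cF$, we get $w(H)\le b\alpha+a\beta$, and hence $\sigma(H)\ge e(F)$ by \eqref{eq:excess}. So each of these reflections contributes at least $e(F)/(\alpha\beta)$ to the sum.

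\medskip
This proves the claim and the lemma.
\end{proof}

The next lemma follows from the known bounds for $\vee_r$-free families \cite{KT,T,DK}. We include a direct proof by the standard inclusion--exclusion argument (compare \cite{KN}).

\begin{lemma}\label{size}
$\displaystyle|\cG|\le\left(1+O\left(\frac1n\right)\right)\midb$.
\end{lemma}

\begin{proof}
Fix $H\in\cG$ and $D,U\in\cF$ with $D\subseteq H\subseteq U$. If $D'\cup(U'\setminus F')\in\cG$ contains $H$, then $U'\supseteq D$. This leaves at most $l$ choices for $U'$, and then at most $k$ for each of $D'$ and $F'$. Dually, $H$ has at most $kl^2$ subsets in $\cG$. So $H$ is comparable to at most $\Delta=kl(k+l)$ members of $\cG$.

Delete $\emptyset$ and $[n]$ from $\cG$, losing at most two sets. A uniformly random maximal chain contains $X$ with probability $\pi(X)=1/\binom n{|X|}$. For $X\subsetneq Y$ in $\cG$, the probability $\pi(X,Y)$ that it contains both satisfies
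\[
\pi(X,Y)=\frac{\pi(Y)}{\binom{|Y|}{|X|}}\le\frac{\pi(Y)}{|Y|}
\qquad\text{and}\qquad
\pi(X,Y)=\frac{\pi(X)}{\binom{n-|X|}{n-|Y|}}\le\frac{\pi(X)}{n-|X|}.
\]
Since $|Y|+n-|X|\ge n$, we get $\pi(X,Y)\le(\pi(X)+\pi(Y))/n$. By inclusion--exclusion, for $n>\Delta$,
\[
1\ge\sum_{X}\pi(X)-\sum_{X\subsetneq Y}\pi(X,Y)\ge\left(1-\frac\Delta n\right)\sum_X\pi(X)\ge\left(1-\frac\Delta n\right)|\cG|\Big/\midb,
\]
where the sums run over members of $\cG$.
\end{proof}

Finally, $\binom ds\le\frac da\binom as$ for $0\le d\le a$ and $s\ge1$. By \eqref{eq:count} and Lemmas \ref{main} and \ref{size},
\[
c(\wedge_s,\cF)\le\frac1a\binom as c(P_2,\cF)\le\binom as\frac b{a+b}\left(1+O\left(\frac1n\right)\right)\midb.
\]
This holds for every $\{\wedge_k,\vee_l\}$-free family, and the family of Section \ref{construction} is also $P_4$-free. Both assertions of Theorem \ref{forks} follow. \qed

\end{document}
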